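\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{longtable}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ok}{\overline{k}}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Partial theta values and polynomial sequences]{Partial theta values
and sums of polynomial sequences in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Over the rational numbers, the transcendence of $\sum q^{n^d}z^n$ at
algebraic $q$ and $z$ is an open problem, whose study for $d=2$ goes back
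to Tschakaloff. We consider these series over function fields of
characteristic $p$. For $d\geq 3$ we prove that their values at all
non-zero algebraic points are transcendental, and we determine all linear
relations with algebraic coefficients among them. For $d=2$ we prove that
the value and the derivative are never both algebraic, and that the value
itself is transcendental unless an explicit Wronskian vanishes.
\end{abstract}

\maketitle

\section{Introduction: series with polynomial gaps}
For $d\geq 2$ and $0<|q|<1$, the series
\[
  \Theta_{d,q}(z) := \sum_{n=0}^\infty q^{n^d}z^n
\]
defines an entire function. In spite of its rapid convergence, little is
known about its values at algebraic points. The $N$-th partial sum has
logarithmic height of order $N^d$, and the logarithm of the remainder has
the same order. Liouville's inequality therefore says nothing about
algebraic numbers of large degree. The gaps are also too short for the
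applications of the subspace theorem in \cite{CZ}, where the exponents grow
geometrically.

The same obstacle is present over function fields. In this paper we
overcome it in positive characteristic, completely for $d\geq 3$
(Theorem~\ref{T:Main}) and in part for $d=2$ (Theorem~\ref{T:Theta}). No
condition is imposed on the degrees or heights of $q$ and $z$, or on the
place at which the series is summed.

\subsection{Tschakaloff values}
Tschakaloff \cite{Tschakaloff} studied the complex function
$T_a(z)=\sum_{n\geq0} z^na^{-n(n-1)/2}$, which is $\Theta_{2,q}(z/q)$ for
$q=a^{-1/2}$. For integers $a$ with $|a|\geq2$, he proved that $1$ and the
values of $T_a$ at non-zero rational points, distinct modulo $a^\ZZ$, are
linearly independent over $\QQ$. Skolem \cite{Skolem} added the
derivatives, and there are now many quantitative extensions (see
\cite{Rochev}). A step beyond irrationality was taken by B\'ezivin, whose
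method was developed further in \cite{KRVZ}.

\begin{theorem}[B\'ezivin \cite{Bezivin}]
Let $a\in\ZZ$ with $|a|\geq 2$, and let $z\in\QQ^\times$. Then $T_a(z)$ is
neither rational nor quadratic.
\end{theorem}

At special points such as $z=1$, the value $\Theta_{2,q}(z)$ is essentially
a theta constant, and its transcendence follows from Nesterenko's theorem
\cite{Nesterenko,Bertrand,DNNS}. At a general algebraic point the question
is open. For $d\geq3$ it is open even for $\sum 2^{-n^d}$, which by
\cite{BBCP} is not algebraic of degree less than $d$.

\subsection{Wade's numbers}
Let $p$ be a prime, let $k:=\FF_p(\theta)$, and let $\ok$ be an algebraic
closure of $k$. We fix a non-trivial absolute value $|\cdot|$ on $\ok$,
which may lie over the infinite place or over a finite one. From now on all
series are summed in the completion of $\ok$, and ``algebraic'' means lying
in $\ok$.

\begin{theorem}[Wade \cite{Wade}]
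Let $G$ be a non-constant polynomial in $\theta$ over a finite field, and
let $d\geq2$. Then $\sum_{n\geq0} G^{-n^d}$, summed at the infinite place,
is transcendental.
\end{theorem}

Today this can be read off from the digits, by the theorems of Christol
\cite{Christol} and Cobham \cite{Cobham}. Arguments with digits also give
proofs \cite{Thakur,AT} of Voloch's theorem \cite{Voloch96} on the Tate
period. However, when $z$ is a general element of $\ok$, the expansions of
the terms $q^{n^d}z^n$ all overlap, and we have no useful description of
the digits of their sum. Diophantine criteria such as that of \cite{TWYZ}
are designed for series whose terms have geometrically growing valuations.

\subsection{Sums of polynomial sequences}
A \emph{polynomial sequence} is a map $\gamma:\ZZ\to\ok^\times$ of the form
\[
  \gamma(n)=\beta_0\,\beta_1^{n}\,\beta_2^{n^2}\cdots\beta_e^{n^e},
  \quad \beta_0,\dots,\beta_e\in\ok^\times.
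\]
We call the $\beta_j$ its coefficients. We say that $\gamma$ has
\emph{degree} $d\geq1$ if the polynomial $-\log|\gamma(n)|$ has degree $d$
and positive leading coefficient. (Thus $e>d$ is allowed.) In this case we
put $\Sigma(\gamma):=\sum_{n\geq0}\gamma(n)$. For integers $a\geq1$ and
$b$, let $\gamma_{a,b}(n):=\gamma(an+b)$. We then have the \emph{standard
relations}:
\begin{itemize}
\item $\Sigma(c\gamma)=c\,\Sigma(\gamma)$ for $c\in\ok^\times$,
\item $\Sigma(\gamma)=\gamma(0)+\Sigma(\gamma_{1,1})$,
\item $\Sigma(\gamma)=\Sigma(\gamma_{a,0})+\dots+\Sigma(\gamma_{a,a-1})$.
\end{itemize}
Two sequences $\gamma$ and $\gamma'$ are \emph{unrelated} if no quotient
$\gamma_{a,b}/\gamma'_{a',b'}$ is constant.

\begin{theorem}[cf.\ Theorem~\ref{T:MainRedux}] \label{T:Main}
Every $\ok$-linear relation among $1$ and the sums of polynomial sequences
of degree at least $3$ is a consequence of the standard relations. In
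particular, if $\gamma_1,\dots,\gamma_m$ have degrees at least $3$ and are
pairwise unrelated, then $1,\Sigma(\gamma_1),\dots,\Sigma(\gamma_m)$ are
linearly independent over~$\ok$.
\end{theorem}

Let $\partial^j$ denote the hyperderivative given by
$\partial^jz^n=\binom{n}{j}z^{n-j}$.

\begin{corollary} \label{C:Values}
Let $q\in\ok$ with $0<|q|<1$. Then $1$ and the values
\[
  \partial^j\Theta_{d,q}(z),\qquad d\geq3,\quad j\geq0,\quad z\in\ok^\times,
\]
are linearly independent over $\ok$. In particular, all of these values are
transcendental, and so are all zeros of $\Theta_{d,q}$ for $d\geq3$.
\end{corollary}

For the partial theta function $\Theta_q:=\Theta_{2,q}$ we obtain the
following.

\begin{theorem}[cf.\ \S\ref{S:Heat}] \label{T:Theta}
Let $q,z\in\ok^\times$ with $|q|<1$, and let $K\subseteq\ok$ be a function
field over $\overline{\FF}_p$ that contains $q$ and $z$.
\begin{enumerate}
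\item[(a)] At least one of $\Theta_q(z)$ and $\Theta_q'(z)$ is
transcendental.
\item[(b)] If the elements $q^{r^2}z^r$, $0\leq r<p$, are linearly
independent over $K^p$, then $\Theta_q(z)$ is transcendental. This holds
whenever $z$ has a zero or pole of order prime to $p$ at a place of $K$
where $q$ is a unit.
\end{enumerate}
\end{theorem}

To prove these theorems we do not approximate a sum by its partial sums.
We approximate it by the vector space that its first $N$ terms span over
the subfield $K^Q$, where $Q$ is a power of $p$. The height of this space
is $O(NQ)$, however large the heights of the terms may be. This estimate is
a form of the Wronskian method of Voloch \cite{Voloch85} and Brownawell and
Masser \cite{BM}; see \cite{SV,Wang} for positive characteristic and
\cite{KS} for sparse polynomials. It leads to an inequality for the gaps in
a series with algebraic sum (Proposition~\ref{P:Gap}). To contradict the
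inequality, we show that almost all of the first $N$ terms are independent
over $K^Q$ when $Q$ is only a little larger than $N$. In degree $2$ this
argument misses by a constant factor. We gain that factor by passing from
$q$ to $q^p$ repeatedly, using the fact, familiar from \cite{Christol},
that Cartier operators preserve a function field.

\begin{remark}
The case $d=2$ is not completely settled here. The hypothesis of
Theorem~\ref{T:Theta}(b) fails exactly when the Wronskian of the $p$
elements $q^{r^2}z^r$ vanishes; for $p=2$ this means that $qz\in K^2$. At
such points we prove only part (a) in general. Thus we do not exclude
simple algebraic zeros of $\Theta_q$, and we do not prove linear
independence in degree $2$.
\end{remark}

\section{Dissections and the gap inequality}

\subsection{Notation and preliminaries}\

\begin{longtable}{p{0.5truein}@{\hspace{5pt}$=$\hspace{5pt}}p{4.2truein}}
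$\FF$ & the algebraic closure of $\FF_p$ in $\ok$.\\
$K$ & a function field, that is, a subfield of $\ok$ that is finitely
generated over $\FF$ and different from $\FF$.\\
$w$ & a place of $K$, written as a valuation with value group $\ZZ$.\\
$v$ & the place of $K$ induced by $|\cdot|$.\\
$x$ & an element of $K$ with $v(x)=1$.\\
$E$ & $\FF((x))$, the completion of $K$ at $v$.\\
$S$ & a finite set of places of $K$ containing the zeros and poles of $x$
and of $dx/x$.\\
$m_w$ & $w(dx/x)+1$, so that $m_w\geq0$ and $m_v=0$.\\
$\chi$ & $\sum_{w\in S}m_w=2g-2+\#S$, where $g$ is the genus of $K$.\\
$Q$ & a power of $p$.\\
$\ord_p$ & the $p$-adic valuation on $\QQ_p$.
\end{longtable}

The elements $1,x,\dots,x^{Q-1}$ form a basis both of $E$ over $E^Q$ and of
$K$ over $K^Q$. Hence every basis of $K$ over $K^Q$ is a basis of $E$ over
$E^Q$, and $K\cap E^Q=K^Q$. We note that $\FF\subseteq E^Q$, and that
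elements of $E^\times$ whose valuations are distinct modulo $Q$ are
linearly independent over $E^Q$. If $\alpha\in E$ is algebraic, then
$K(\alpha)$ is a function field with the same completion $E$ and the same
uniformizer $x$.

\subsection{Dissections and their minors}
Write $a\in E$ as $a=\sum_{i=0}^{Q-1}x^ia_i^Q$, and put
$\pi_i(a):=x^ia_i^Q$. This is the part of the Laurent series $a$ whose
exponents are congruent to $i$ modulo $Q$. The maps $\pi_i$ are
$E^Q$-linear, they preserve $K$, and $v(\pi_i(a))\geq v(a)$.

\begin{lemma} \label{L:Poles}
Let $a\in K$. For every place $w$ we have $w(\pi_i(a))\geq w(a)-Qm_w$. If
$w\notin S$ and $w(a)\geq0$, then $w(\pi_i(a))\geq0$.
\end{lemma}

\begin{proof}
We use the Cartier operator $\cC$ on the differentials of $K$ (see
\cite[App.~2]{Lang}). In terms of a uniformizer $y$ at any place $w$, it
sends $\sum c_ny^n\,dy/y$ to $\sum c_{pn}^{1/p}y^n\,dy/y$. Therefore
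$w(\cC\omega)+1\geq(w(\omega)+1)/p$. If $Q=p^e$, the formula at $v$ gives
$\cC^e(ax^{-i}\,dx/x)=a_i\,dx/x$, and so
\[
  w(a_i)+m_w\geq\frac{w(a)-iw(x)+m_w}{Q}.
\]
This implies the first assertion. If $w\notin S$, then $w(x)=0$ and
$m_w=1$, so $w(a)\geq0$ gives $w(a_i)>-1$.
\end{proof}

For a tuple $\bb=(b_1,\dots,b_r)$ in $E$, let $\Delta(\bb)$ be the least
valuation of an $r\times r$ minor of the $Q\times r$ matrix
$(\pi_i(b_j))$. We set $\Delta(\bb)=0$ if $r=0$ and $\Delta(\bb)=\infty$ if
$r>Q$. Then $\Delta(\bb)$ is finite if and only if the $b_j$ are linearly
independent over $E^Q$. It does not change when we add to one entry an
$E^Q$-linear combination of the others. Expansion along a column gives
\begin{equation} \label{E:Laplace}
  \Delta(\bb,a)\geq\Delta(\bb)+v(a),\quad a\in E.
\end{equation}

\begin{lemma} \label{L:Liouville}
Let $\alpha\in E$ be algebraic of degree $\delta$ over $K$. There is a
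constant $c$ with the following property. For every $Q$ and every tuple
$\bb=(b_1,\dots,b_r)$ of $S$-units of $K$ that is linearly independent over
$E^Q$,
\begin{enumerate}
\item[(a)] $\Delta(\bb)\leq\sum_jv(b_j)+r\chi Q$,
\item[(b)] either $\alpha$ lies in the $E^Q$-span of $\bb$, or
$\Delta(\bb,\alpha)\leq\Delta(\bb)+\delta r\chi Q+cQ$.
\end{enumerate}
\end{lemma}

\begin{proof}
The minors of $(\pi_i(b_j))$ lie in $K$. Let $\Delta_w$ be the least value
of $w$ on the $r\times r$ minors, so that $\Delta_v=\Delta(\bb)$. By
Lemma~\ref{L:Poles} we have $\Delta_w\geq0$ for $w\notin S$, and
$\Delta_w\geq\sum_jw(b_j)-rQm_w$ for $w\in S$. Since
$\sum_{w\in S}w(b_j)=0$, it follows that
\[
  \sum_{w\neq v}\Delta_w\geq-\sum_jv(b_j)-r\chi Q,
  \qquad \sum_w\Delta_w\geq-r\chi Q.
\]
The product formula, applied to a non-zero minor, gives
$\sum_w\Delta_w\leq0$. Together with the first inequality this proves (a).

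Let $K':=K(\alpha)$, and let $v'$ be its place induced by $E$, which is
unramified over $v$. For a place $w'$ of $K'$, let $\rho_{w'}$ be the
minimum of $0$ and the numbers $w'(\pi_i(\alpha))$. By Lemma~\ref{L:Poles}
for $K'$, there is a constant $c$, independent of $Q$, with
$\sum_{w'}\rho_{w'}\geq-cQ$. Suppose that $\alpha$ is not in the span of
$\bb$, and choose a maximal minor $M\in K'^\times$ for $(\bb,\alpha)$ with
$v'(M)=\Delta(\bb,\alpha)$. If $w'$ lies over $w$ with ramification index
$e_{w'}$, then expansion along the last column gives
$w'(M)\geq e_{w'}\Delta_w+\rho_{w'}$. We use this for all $w'\neq v'$. As
$\sum_{w'\mid w}e_{w'}=\delta$, we obtain
\[
  0=\sum_{w'}w'(M)\geq\Delta(\bb,\alpha)-\Delta_v+\delta\sum_w\Delta_w-cQ,
\]
and (b) follows.
\end{proof}

\subsection{The gap inequality}
Let $B_1,B_2,\ldots$ be non-empty finite tuples of $S$-units of $K$, which
we call \emph{blocks}. Let $e_j$ be the least valuation of an entry of
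$B_j$, and assume that $e_1\leq e_2\leq\cdots$ and $e_j\to\infty$. Given
$Q$, let $W_j$ be the $E^Q$-span of the entries of $B_1,\dots,B_j$, with
$W_0=0$. We say that $B_j$ is \emph{free} if its entries are linearly
independent over $E^Q$ modulo $W_{j-1}$. If $B_1,\dots,B_J$ have $t$
entries in all, then at most $t-\dim W_J$ of these blocks are not free.

\begin{proposition} \label{P:Gap}
Suppose that the sum $\alpha$ of all entries of all blocks is algebraic,
and let $\delta$ and $c$ be as in Lemma~\ref{L:Liouville}. Given $Q$ and
$J$, let $t$ be the total number of entries of $B_1,\dots,B_J$, and put
$H:=t\chi Q$. Then
\[
  \sum_j\,(e_{j+1}-e_j)\leq H,
\]
where the sum is over those $j\leq J$ for which $B_j$ is free and
$e_j>\delta H+cQ$.
\end{proposition}

\begin{proof}
Starting from the empty tuple $\bb_0$, we obtain a basis $\bb_j$ of $W_j$
by appending to $\bb_{j-1}$ a suitable subtuple $B_j'$ of $B_j$. Put
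\[
  \lambda_j:=\Delta(\bb_j)-\Delta(\bb_{j-1})-\sum_{b\in B_j'}v(b).
\]
Then $\lambda_j\geq0$ by \eqref{E:Laplace}, and
$\lambda_1+\dots+\lambda_J\leq H$ by Lemma~\ref{L:Liouville}(a). So it
suffices to show that $\lambda_j\geq e_{j+1}-e_j$ for each $j$ occurring in
the sum.

Let $\tau_j$ be the sum of the entries of $B_j,B_{j+1},\ldots$. Then
$v(\tau_j)\geq e_j$ and $\alpha-\tau_j\in W_{j-1}$. Hence
\[
  \Delta(\bb_{j-1},\alpha)=\Delta(\bb_{j-1},\tau_j)
  \geq\Delta(\bb_{j-1})+e_j>\Delta(\bb_{j-1})+\delta H+cQ.
\]
By Lemma~\ref{L:Liouville}(b) we have $\alpha\in W_{j-1}$, and so
$\tau_j\in W_{j-1}$. Thus the sum of the entries of $B_j$ is congruent to
$-\tau_{j+1}$ modulo $W_{j-1}$. Since $B_j$ is free, $B_j'=B_j$. Without
changing $\Delta(\bb_j)$, we can therefore replace one entry of $B_j$ of
valuation $e_j$ by $-\tau_{j+1}$, whose valuation is at least $e_{j+1}$.
Now \eqref{E:Laplace} gives $\lambda_j\geq e_{j+1}-e_j$.
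\end{proof}

\begin{remark}
Long gaps alone do not imply transcendence, as the algebraic series
$\sum x^{p^n}$ shows. In that example all terms of valuation greater than
$Q$ fail to be free. The next section will supply many free blocks for
polynomial sequences.
\end{remark}

\section{Polynomial sequences modulo powers of $p$}

\subsection{Congruences between valuations}
We first show that a congruence between values of two polynomials is almost
always an equality, once the modulus is large compared with the arguments.

\begin{lemma} \label{L:Collisions}
Let $R_1,R_2\in\ZZ[X]$ be non-constant. Let $N\to\infty$, and let $Q=Q(N)$
be a power of $p$ with $Q/N\to\infty$. Then there are only $o(N)$ integers
$n\in[0,N]$ for which $R_1(n)-R_2(m)$ is a non-zero multiple of $Q$ for
some integer $m\in[0,N]$.
\end{lemma}

\begin{proof}
We begin with an observation. Let $F_1,F_2\in\QQ[X,Y]$ have finitely many
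common zeros, and let $\eta>0$. Then there is an integer $b\geq0$ such
that, for large $N$, all but $\eta N$ of the integers $n\in[0,N]$ satisfy
\begin{equation} \label{E:Compact}
  \min\bigl(\ord_pF_1(n,m),\ord_pF_2(n,m)\bigr)\leq b
  \quad\text{for all $m\in\ZZ$.}
\end{equation}
Indeed, choose a compact open set $U\subseteq\ZZ_p$ of measure less than
$\eta$ that contains the first coordinates of the common zeros in
$\ZZ_p^2$. The minimum is then bounded on the compact set
$(\ZZ_p\setminus U)\times\ZZ_p$.

Put $F:=R_1(X)-R_2(Y)$. For each $n$ counted in the lemma choose one
corresponding point $(n,m)$. Fix $\eta>0$. We show that for large $N$ there
are at most $3\eta N$ such points.

The polynomials $F$ and $R_2'(Y)$ have finitely many common zeros; in
particular, $F$ is squarefree. By \eqref{E:Compact}, after discarding at
most $\eta N$ points we have $\ord_pR_2'(m)\leq b$ at the remaining ones.
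Let $T$ be the largest power of $p$ with $T\leq\eta p^{-2b-1}N$. Both $T$
and $Q/T$ tend to infinity. Suppose that two remaining points satisfy
$n\equiv n'\pmod T$ and $m\equiv m'\pmod{p^{b+1}}$. Then $T$ divides
$R_2(m')-R_2(m)$, which is the product of $m'-m$ and an integer of order at
most $b$. Hence $m\equiv m'\pmod{T/p^b}$. The remaining points therefore
occupy at most $p^{2b+1}T\leq\eta N$ classes of $(\ZZ/T)^2$.

We discard the points that are alone in their class. Each point $(n,m)$
that is left has a companion $(n+Th,m+Th')$ with $h\neq0$. Here
$|h|,|h'|\leq N/T$, so $(h,h')$ lies in a finite set that does not depend
on $N$. Let $D:=h\,\partial/\partial X+h'\,\partial/\partial Y$. By
Taylor's formula,
\begin{equation} \label{E:Tangent}
  (DF)(n,m)\equiv0\pmod{\min(T,Q/T)}.
\end{equation}

If an irreducible factor $f$ of $F$ over $\overline{\QQ}$ divides $DF$,
then $f$ divides $Df$, because $F$ is squarefree. So $Df=0$, and up to a
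scalar $f=hY-h'X-u$ for some $u$. This means that
$R_1(X)=R_2((h'X+u)/h)$. Then $h'\neq0$, and the coefficient of
$X^{\deg R_1-1}$ shows that $u$ is rational and uniquely determined. Thus
we can write $F=LF_0$, where $F_0\in\QQ[X,Y]$ is coprime to $DF$, and where
$L\in\ZZ[X,Y]$ is either linear or equal to $1$.

We apply \eqref{E:Compact} to $F_0$ and $DF$ for each of the finitely many
pairs $(h,h')$, discarding at most $\eta N$ further points in all. By
\eqref{E:Tangent}, at any point still left $\ord_pF_0(n,m)$ is bounded
above independently of $N$. Then $\ord_pL(n,m)\geq\ord_pQ-O(1)$, while
$L(n,m)=O(N)$. For large $N$ this forces $L(n,m)=0$, which contradicts
$F(n,m)\neq0$. So no points are left.
\end{proof}

\subsection{Sequences with the same valuations}
Lemma~\ref{L:Collisions} cannot separate sequences whose valuations agree.
For these we pass to suitable $\FF$-linear combinations.

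\begin{lemma} \label{L:SameValuation}
Let $\gamma_1,\dots,\gamma_l$ be polynomial sequences with coefficients in
$K$, and suppose that $v(\gamma_i(n))=R(n)+c_i$ with $R\in\ZZ[X]$ and
integers $c_i\geq0$. Assume that no quotient $\gamma_i/\gamma_j$ with
$i\neq j$ is constant on an arithmetic progression. Then for every $\eta>0$
there is an integer $A$ such that, for all $n\geq0$ outside a set of
density less than $\eta$, the $\FF$-span of
$\gamma_1(n),\dots,\gamma_l(n)$ contains $l$ elements with distinct
valuations in $[R(n),R(n)+A)$.
\end{lemma}

\begin{proof}
We have $E^\times=\FF^\times\times x^\ZZ\times U_1$, where
$U_1=1+x\FF[[x]]$ is a torsion-free $\ZZ_p$-module. Decomposing the
coefficients accordingly, we write
\[
  \gamma_i(n)=\zeta_i(n)\,x^{R(n)}f_i(n),\qquad f_i(n)=x^{c_i}u_i(n).
\]
Here $\zeta_i$ is periodic with values in $\FF^\times$, and $u_i$ extends
to a polynomial map from $\ZZ_p$ to a finitely generated free submodule of
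$U_1$. For $i\neq j$ the map $u_i/u_j$ is not constant, by our assumption,
and so it has finite fibers.

Let $Z$ be the set of $n\in\ZZ_p$ for which the $f_i(n)$ are linearly
dependent over $\FF$. We claim that $Z$ is countable. Since $\FF$ is
countable, it suffices to consider the set $Z'$ of those $n$ for which a
given equation $\sum_{i\in I}a_if_i(n)=0$, with $a_i\in\FF^\times$, is a
minimal relation. Let $n\in Z'$ and $j\in I$; note that $\#I\geq2$. The
$f_i(n)$ with $i\in I\setminus\{j\}$ are independent over $\FF$. Their span
has a basis with distinct valuations, so they are independent over $E^Q$
for some large $Q$. Now let $n'\in Z'$ with $n'\equiv n\pmod Q$. Then
$f_i(n')=y_if_i(n)$ with $y_i\in E^Q$, and
\[
  \sum_{i\in I\setminus\{j\}}a_i(y_i-y_j)f_i(n)=0.
\]
Hence $y_i=y_j$ for $i\in I$, that is, $u_i/u_j$ takes the same value at
$n$ and at $n'$. This leaves finitely many possibilities for $n'$. Thus
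$Z'$ is discrete, and the claim follows.

Let $Z_A$ be the set of $n\in\ZZ_p$ for which the $f_i(n)$ are dependent
over $\FF$ modulo $x^A$. These sets are compact and open, and they decrease
to $Z$. So $Z_A$ has measure less than $\eta$ for some $A$, and this
measure is the density of the non-negative integers in $Z_A$. For
$n\notin Z_A$, an echelon basis of the span has the required property.
\end{proof}

\section{Linear independence in degree at least three}

\subsection{Reduced families}
If $\gamma$ has degree $d\geq2$, then there are unique $\ell(\gamma)>0$ and
$\mu(\gamma)\in\QQ$ with
\[
  -\log|\gamma(n)|=\ell(\gamma)\bigl(n+\mu(\gamma)\bigr)^d+O(n^{d-2}).
\]
We have $\ell(\gamma_{a,b})=a^d\ell(\gamma)$ and
$\mu(\gamma_{a,b})=(\mu(\gamma)+b)/a$. We call a finite family $(\gamma_i)$
of such sequences \emph{reduced} if
\begin{enumerate}
\item[(i)] $0\leq\mu(\gamma_i)<1$ for all $i$,
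\item[(ii)] whenever $\gamma_i$ and $\gamma_j$ have the same degree $d$,
the number $(\ell(\gamma_i)/\ell(\gamma_j))^{1/d}$ is either $1$ or
irrational,
\item[(iii)] no quotient $\gamma_i/\gamma_j$ with $i\neq j$ is constant on
an arithmetic progression.
\end{enumerate}

\begin{lemma} \label{L:Reduced}
By means of the standard relations, any finite sum
$\sum_i\Sigma(\gamma_i)$ in degrees at least $3$ can be rewritten as an
algebraic number plus the corresponding sum over a reduced family in
degrees at least $3$. If the original family is non-empty and pairwise
unrelated, then the reduced family is non-empty.
\end{lemma}

\begin{proof}
In each degree $d$, we group together the sequences whose invariants $\ell$
differ by the $d$-th power of a rational factor. Splitting each $\gamma_i$
into residue classes for a suitable modulus $a_i$, we make $\ell$ constant
on each group. This gives (ii), and shifting then gives (i).

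If a quotient $\gamma_i/\gamma_j$ of the new sequences is constant on a
progression, then its image in $\ok^\times\otimes\QQ$ is a constant
polynomial. So its coefficients other than $\beta_0$ are roots of unity,
and the quotient is periodic. Let $a$ be a common period of all such
quotients, and split every sequence modulo $a$. This preserves (i) and
(ii). Suppose that $(\gamma_i)_{a,b}/(\gamma_j)_{a,b'}$ is constant on a
progression. Then $\mu(\gamma_i)+b=\mu(\gamma_j)+b'$, so $b=b'$, and the
quotient is constant by the choice of $a$. We obtain (iii) by adding up
proportional sequences and omitting any that cancel.

Distinct pieces of one original sequence have different invariants $\mu$,
and pieces of unrelated sequences are not proportional. So for a pairwise
unrelated family nothing cancels.
\end{proof}

\subsection{The main theorem}
The non-zero coefficients of a linear relation can be absorbed into the
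sequences. By Lemma~\ref{L:Reduced}, Theorem~\ref{T:Main} is therefore a
consequence of the following.

\begin{theorem} \label{T:MainRedux}
Let $(\gamma_i)$ be a non-empty reduced family of polynomial sequences of
degrees at least $3$. Then $\sum_i\Sigma(\gamma_i)$ is transcendental.
\end{theorem}

\begin{proof}
Suppose that the sum is algebraic. Choose $K$ and $S$ so that all
coefficients of the $\gamma_i$ are $S$-units of $K$, and put
$R_i(n):=v(\gamma_i(n))$, a polynomial with integer coefficients. Let $d$
be the least degree that occurs, and call $i$ \emph{principal} if
$\gamma_i$ has degree $d$. We put principal indices $i$ and $i'$ in the
same \emph{packet} if $\deg(R_i-R_{i'})\leq1$, and in the same \emph{class}
if $R_i-R_{i'}$ is constant.

For each packet $P$ and each $n\geq0$ we form the principal block
$(\gamma_i(n))_{i\in P}$. Each term $\gamma_i(n)$ with $i$ not principal
forms a block by itself. We number the blocks so that
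$e_1\leq e_2\leq\cdots$. Now let $N\to\infty$, let $J$ be the number of
blocks with $e_j\leq N^d$, and let $Q$ be the power of $p$ with
\[
  N^{5/4}\leq Q<pN^{5/4}.
\]
Then $J$ and the total number $t$ of entries of $B_1,\dots,B_J$ lie between
two positive constant multiples of $N$. Only $O(N^{d/(d+1)})$ of these
blocks are not principal, and the principal ones have $n\leq CN$ for a
constant $C$. In the notation of Proposition~\ref{P:Gap} we have
$H=O(N^{9/4})$. Since $d\geq3$, only $O(N^{3/4})$ blocks have
$e_j\leq\delta H+cQ$.

\emph{Most gaps are long.} Let $i$ and $i'$ be principal. We claim that for
all but $o(N)$ integers $n\in[0,CN]$, the inequality
\begin{equation} \label{E:Close}
  |R_i(n)-R_{i'}(m)|\leq N^{3/2},\quad m\geq0,
\end{equation}
implies that $m=n$ and that $i$ and $i'$ lie in the same packet. It is
enough to prove this for $n\geq\eta N$, with $\eta>0$ fixed. Put
$\kappa:=(\ell(\gamma_i)/\ell(\gamma_{i'}))^{1/d}$. Then \eqref{E:Close}
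gives $m=O(N)$ and
\[
  \kappa\bigl(n+\mu(\gamma_i)\bigr)-\bigl(m+\mu(\gamma_{i'})\bigr)
  =O\biggl(\frac{N^{3/2}+N^{d-2}}{N^{d-1}}\biggr)=O(N^{-1/2}).
\]
If $\kappa$ is irrational, this is possible for only $o(N)$ values of $n$,
because $\kappa n$ is equidistributed modulo $1$. Otherwise $\kappa=1$ by
(ii), and for large $N$ we get $m=n$ by (i). Then \eqref{E:Close} forces
$\deg(R_i-R_{i'})\leq1$. This proves the claim. As only $o(N)$ of the
blocks $B_1,\dots,B_{J+1}$ are not principal, we conclude that
$e_{j+1}-e_j>N^{3/2}$ for all but $o(N)$ indices $j\leq J$.

\emph{Most blocks are free.} For a class $\sigma$, let $R_\sigma$ be the
least of the polynomials $R_i$, $i\in\sigma$. Consider the pairs
$(\sigma,n)$ whose terms occur in $B_1,\dots,B_J$, and fix $\eta>0$. By
(iii) and Lemma~\ref{L:SameValuation}, there is an integer $A$ such that,
for large $N$ and all but $\eta N$ of these pairs, the $\FF$-span of
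$(\gamma_i(n))_{i\in\sigma}$ contains $\#\sigma$ elements with distinct
valuations of the form $R_\sigma(n)+s$, $0\leq s<A$. All of these elements
lie in $W_J$.

We apply Lemma~\ref{L:Collisions}, with $CN$ in place of $N$, to the
finitely many pairs of polynomials $R_\sigma+s$ and $R_{\sigma'}+s'$. For
all but $o(N)$ pairs $(\sigma,n)$, every congruence
\[
  R_\sigma(n)+s\equiv R_{\sigma'}(m)+s'\pmod Q,
  \qquad 0\leq m\leq CN,\quad 0\leq s,s'<A,
\]
is an equality. By the claim above, with $o(N)$ further exceptions such an
equality implies $m=n$. If $\sigma\neq\sigma'$, then $R_\sigma-R_{\sigma'}$
is not constant, so this can happen only for boundedly many $n$. Thus the
elements attached to the remaining pairs have valuations that are distinct
modulo $Q$. It follows that $t-\dim W_J\leq C'\eta N+o(N)$, where $C'$ is
the number of sequences in the family. Since $\eta$ is arbitrary, all but
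$o(N)$ of the blocks $B_1,\dots,B_J$ are free.

We have shown that the sum in Proposition~\ref{P:Gap} contains $J-o(N)$
terms that exceed $N^{3/2}$. So it is at least a positive constant times
$N^{5/2}$, which contradicts $H=O(N^{9/4})$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:Values}]
A non-trivial relation can be written in the form
\[
  \sum_d\sum_{n\geq0}u_d(n)q^{n^d}\in\ok,\qquad
  u_d(n)=\sum_{j,z}c_{d,j,z}\binom{n}{j}z^n,
\]
with finitely many coefficients $c_{d,j,z}\in\ok$, not all zero. The
sequences $\binom{n}{j}z^n$ have the generating functions
$(zX)^j/(1-zX)^{j+1}$, which are linearly independent. Hence some $u_d$ is
not identically zero.

Choose $a\geq1$ divisible by a power of $p$ larger than every $j$ that
occurs, and by the order of every root of unity among the quotients of the
points $z$. For $0\leq b<a$ we then have
$u_d(an+b)=\sum_yc'_{d,b,y}y^n$, where $y$ runs through the distinct values
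of $z^a$. The $c'_{d,b,y}$ are not all zero, and no quotient of two
distinct $y$ is a root of unity.

By Theorem~\ref{T:Main}, it remains to check that the sequences
$n\mapsto q^{(an+b)^d}y^n$ are pairwise unrelated. Suppose that those for
$(d,b,y)$ and $(d',b',y')$ become proportional after the substitutions
$n\mapsto rn+s$ and $n\mapsto r'n+s'$. Taking absolute values, we find that
$d=d'$ and that
\[
  \bigl(a(rn+s)+b\bigr)^d-\bigl(a(r'n+s')+b'\bigr)^d
\]
has degree at most $1$ in $n$. As $d\geq3$, we get $r=r'$, $s=s'$, and
$b=b'$. Then $(y/y')^r=1$, and so $y=y'$.
\end{proof}

\section{Transcendence of partial theta values}

\subsection{Frobenius descent}
Throughout this section $q,z\in\ok^\times$ and $|q|<1$. Shifting the index
of summation, and splitting it modulo $p$, we find
\begin{gather}
  \Theta_q(z)=1+qz\,\Theta_q(q^2z), \label{E:Shift}\\
  \Theta_q(z)=\sum_{r=0}^{p-1}q^{r^2}z^r\,\Theta_{q^p}(q^{2r}z)^p.
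  \label{E:Split}
\end{gather}
The $r$-th summand in \eqref{E:Split} is the sum of the terms $q^{n^2}z^n$
with $n\equiv r\pmod p$.

\begin{lemma} \label{L:Descent}
Let $q,z\in K$, and suppose that the elements $q^{r^2}z^r$, $0\leq r<p$,
are linearly independent over $K^p$. If $\Theta_q(z)$ is algebraic, then
$\Theta_{q^p}(q^{2r}z)\in K(\Theta_q(z))$ for $0\leq r<p$.
\end{lemma}

\begin{proof}
The $q^{r^2}z^r$ form a basis of $E$ over $E^p$, and hence also of
$K':=K(\Theta_q(z))$ over $K'^p$. So the coordinates of $\Theta_q(z)$ in
this basis lie in $K'^p$. They are given by \eqref{E:Split}.
\end{proof}

\begin{proposition} \label{P:Inseparable}
If $q\in K^p$ and $z\in K\setminus K^p$, then $\Theta_q(z)$ is
transcendental.
\end{proposition}

\begin{proof}
Suppose not. Adjoining $\Theta_q(z)$ to $K$ preserves the hypotheses, since
$z\notin E^p$. So we may assume that $\Theta_q(z)\in K$, and by
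\eqref{E:Shift} that $v(z)>0$. Lemma~\ref{L:Descent} applies to $z$ and
each of the bases $q,q^p,q^{p^2},\ldots$. Taking $r=0$ each time, we find
that
\[
  \Theta_{q^M}(z)\in K\quad\text{for every power $M$ of $p$.}
\]
Choose $S$ so that $q$ and $z$ are $S$-units, let $b:=\ord_pv(z)$, and fix
a power $M$ of $p$ with $M>p^b\max(1,4\chi)$.

We apply Proposition~\ref{P:Gap} to $\Theta_{q^M}(z)$, with one term in
each block and $\delta=1$. The term of index $n$ has valuation
$R(n)=Mv(q)n^2+v(z)n$, and
\[
  \ord_p\bigl(R(n)-R(m)\bigr)=b+\ord_p(n-m).
\]
Let $Q$ be large and $J:=Q/p^b$. The terms with $0\leq n<J$ have distinct
valuations modulo $Q$, so they are all free, and $H=p^b\chi J^2$. For
$n\geq J/2$ we have $R(n)\geq MJ^2/4>H+cQ$, once $Q$ is large enough. The
proposition now gives
\[
  MJ^2/2\leq R(J)-R(\lceil J/2\rceil)\leq p^b\chi J^2,
\]
contrary to the choice of $M$.
\end{proof}

In characteristic $2$ we also need the following variant of Wade's theorem.
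It follows from \cite{Christol,Cobham}, but we include a short proof.

\begin{lemma} \label{L:Dependent}
If $q$ and $z$ are multiplicatively dependent, then $\Theta_q(z)$ is
transcendental.
\end{lemma}

\begin{proof}
We can write $q=x^b$ and $z=\zeta x^a$ with $x\in\ok$, $\zeta\in\FF^\times$,
and integers $a$ and $b\geq1$. By \eqref{E:Shift} we may assume that $a>0$.
Take $K=\FF(x)$ and $S=\{0,\infty\}$, so that $\chi=0$, and put one term in
each block. The valuations $bn^2+an$ are strictly increasing. If the sum
were algebraic, then by Proposition~\ref{P:Gap} every free term would have
valuation at most $cQ$, so there would be $O(Q^{1/2})$ free terms. But by
Lemma~\ref{L:Collisions}, all but $o(Q^{2/3})$ of the first
$\lfloor Q^{2/3}\rfloor$ terms are free.
\end{proof}

\begin{proposition} \label{P:Classes}
For all $q$ and $z$, at least one of the values $\Theta_{q^p}(z)$ and
$\Theta_{q^p}(q^2z)$ is transcendental.
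\end{proposition}

\begin{proof}
Let $K:=\FF(q,z)$. Call $y\in K^\times$ \emph{exceptional} if
$\Theta_{q^p}(y)$ and $\Theta_{q^p}(q^2y)$ are both algebraic. By
Proposition~\ref{P:Inseparable}, both $y$ and $q^2y$ then lie in $K^p$.
Suppose that $z$ is exceptional. Then $z$ and $q^2$ lie in $K^p$, and since
$K\neq K^p$, we must have $p=2$ and $q\notin K^2$.

Given an exceptional element $z_j$, write $z_j=y^2$ with $y\in K$. Then
\[
  \Theta_q(y)^2=\Theta_{q^2}(z_j),\qquad
  \Theta_q(qy)^2=\Theta_{q^2}(q^2z_j)
\]
are algebraic. As $q\notin K^2$, we can choose $z_{j+1}\in\{y,qy\}$ with
$qz_{j+1}\notin K^2$. By Lemma~\ref{L:Descent}, $z_{j+1}$ is again
exceptional. Starting from $z_0=z$, we see that
$z\in q^\ZZ(K^\times)^{2^j}$ for all $j$. Hence for each place $w$ the
integer $v(q)w(z)-v(z)w(q)$ is divisible by every power of $2$, and so is
zero. Thus $z^{v(q)}q^{-v(z)}$ lies in $\FF^\times$ and is a root of unity.
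This contradicts Lemma~\ref{L:Dependent} for $\Theta_{q^2}(z)$.
\end{proof}

\subsection{The heat equation and the proof of Theorem~\ref{T:Theta}}
\label{S:Heat}
The first assertion of part (b) follows from Lemma~\ref{L:Descent} and
Proposition~\ref{P:Classes}. If $w(q)=0$ and $p\nmid w(z)$, then the orders
$w(q^{r^2}z^r)=rw(z)$, $0\leq r<p$, are distinct modulo $p$. This gives the
second assertion.

For part (a) we may take $K=\FF(q,z)$. If $q\in K^p$, then $z\notin K^p$,
and Proposition~\ref{P:Inseparable} applies. Otherwise $dq/dx\neq0$, and
\[
  D:=q\,\Bigl(\frac{dq}{dx}\Bigr)^{-1}\frac{d}{dx}
\]
is a continuous derivation of $E$ with $Dq=q$. It preserves every function
field between $K$ and $E$, because $x$ is a separating element of each of
them. Put
\[
  M_j:=\sum_{n\geq0}n^jq^{n^2}z^n,\quad j\geq0,
\]
so that $M_0=\Theta_q(z)$ and $M_1=z\Theta_q'(z)$. Differentiating term by
term, we obtain the heat equation in the form
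\[
  DM_j=M_{j+2}+\frac{Dz}{z}\,M_{j+1}.
\]
If $M_0$ and $M_1$ were algebraic, then by induction all $M_j$ would be
algebraic. So would be the numbers
\[
  q^{r^2}z^r\,\Theta_{q^p}(q^{2r}z)^p
  =\sum_{n\geq0}\bigl(1-(n-r)^{p-1}\bigr)q^{n^2}z^n,\quad 0\leq r<p,
\]
which are $\FF_p$-linear combinations of the $M_j$. This contradicts
Proposition~\ref{P:Classes}. \qed

\end{document}
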